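\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\mathrel{\lambda}}
\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\Caus}{\mathsf{Caus}}
\newcommand{\Metr}{\mathsf{Metr}}
\newcommand{\Vac}{\mathsf{Vac}}

\title[Curved spacetime from light]{On defining curved spacetime from
light, and a synthetic axiomatization of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fixed first-order formulas, whose only nonlogical symbol
is lightlike relatedness, define real-valued smooth coordinates and the
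conformal metric in every globally hyperbolic spacetime of dimension at
least three. This carries Robb's reconstruction of special relativity
over to general relativity, and it turns the Hawking--King--McCarthy
theorem into an explicit definition. It follows that the first-order
properties of finitely many suitable events determine the whole
spacetime up to conformal diffeomorphism. We also characterize the
partial orders that are causal orders of such spacetimes, by first-order
axioms together with connectedness and Dedekind completeness. With one
more relation, which compares durations, we characterize the globally
hyperbolic solutions of Einstein's vacuum equations in the same way.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the conformal geometry of a curved spacetime can be
defined explicitly from the propagation of light. We then use this to
axiomatize general relativity in the manner of Hilbert's and Tarski's
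geometry, with no numbers, coordinates or manifold given in advance.

For special relativity such a reconstruction goes back to Robb
\cite{Robb}; first-order treatments are given in \cite{Gold,Pam}. It
allows Madar\'asz, Stannett and Sz\'ekely \cite{MSS} to identify special
relativity with the model $\la\R^4,\lambda\ra$, where $\lambda$ is
lightlike relatedness. They prove Andr\'eka's conjecture that nothing
lies conceptually between this model and late classical spacetime. Their
argument relies on the definability of straight lines from $\lambda$,
and on a correspondence between concepts and automorphisms that holds in
geometries with straight lines \cite{part1,Stan}.

Does light still suffice once gravity is present? A curved spacetime has
no affine structure, and it typically has no symmetries, so neither tool
is available. What is known concerns isomorphisms. Hawking, King and
McCarthy \cite{HKM} and Malament \cite{Mal} showed that, under mild
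causality conditions, a bijection preserving the causal structure is a
smooth conformal map. Minguzzi \cite{MinH} showed that the time-directed
light relation generates the causal order. These theorems provide no
formula for any metric notion. Nor can Beth's theorem supply one,
because spacetimes do not form an elementary class.

Axiomatic treatments have accordingly started from more. Ehlers, Pirani
and Schild \cite{EPS} assume smooth real parameters along worldlines.
The first-order theory of Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely
\cite{AMNS} has quantities and coordinate systems among its primitives.
Mundy's proposal \cite{Mundy} uses geodesic betweenness and congruence.
On the side of pure order theory, Martin and Panangaden \cite{MP}
recover the topology of a spacetime from its order, but their globally
hyperbolic posets need not be manifolds. Recent work \cite{OS,MinC}
shows that order completeness is equivalent to global hyperbolicity when
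the Lorentzian manifold is already given. We know of no earlier
first-order definition of the smooth or conformal structure of a general
spacetime from its causal relations.

We give such a definition in Theorem~\ref{main}. Its consequences are a
rigidity theorem (Theorem~\ref{rigid}) and two representation theorems
(Theorems~\ref{rep} and \ref{repmetric}).

Two ideas in the proof are borrowed. The construction of a field from
the slopes of definable curves comes from model theory, see \cite{PS},
and so does the detection of tangency by nearby intersections, see
\cite{Castle}. The use of arrival times of light as coordinates is
familiar from \cite{EPS,KLU}.

\subsection*{Notation and conventions}
We fix a dimension $d\ge3$. Smooth means $C^\infty$. Lorentzian metrics
have signature $(+,-,\dots,-)$, and for tangent vectors we write
$\la v,w\ra$ for $g(v,w)$. Inside a chart we often identify events with
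their coordinates. A \emph{chain} is a linearly ordered subset of a
partial order.

\subsection*{Uniform definability}
Unless we say otherwise, \emph{definable} means definable by a
first-order formula that depends only on $d$, and not on the spacetime.
If an object depends on a tuple of events as parameters, the admissible
tuples must be definable too. A \emph{copy of $\R$} is a definable set
of tuples of events together with a surjection onto $\R$, under which
equality, order, addition and multiplication pull back to definable
relations. Quantifiers over a copy of $\R$ thus abbreviate quantifiers
over events. A function with values in the copy is definable if the
pullback of its graph is.

\section{Curved spacetimes}

A \emph{spacetime} is a connected, Hausdorff, second countable smooth
$d$-manifold $M$ with a smooth time-oriented Lorentzian metric $g$. We
write $x\ll y$ if a future-directed timelike curve runs from $x$ to $y$.
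We write $x\le y$ if $x=y$ or a future-directed causal curve does. Let
$J(x,y)=\{z:x\le z\le y\}$. Let $\tau(x,y)$ be the supremum of the
lengths of these causal curves, or $0$ if there are none.

A set is \emph{achronal} if no two of its points are related by $\ll$.
It is \emph{causally convex} if it includes $J(x,y)$ whenever it
contains $x$ and $y$. A spacetime is \emph{strongly causal} if every
event has arbitrarily small causally convex neighbourhoods, and
\emph{globally hyperbolic} if in addition every $J(x,y)$ is compact.
\emph{Spacetimes are globally hyperbolic unless we say otherwise.}

We define \emph{lightlike relatedness} and \emph{comparison of
durations} by
\begin{align*}
x\lr y\ &\iff\ (x\le y\text{ or }y\le x),\text{ and neither }x\ll y
\text{ nor }y\ll x,\\
pq\preceq rs\ &\iff\ \tau(p,q)\le\tau(r,s).
\end{align*}
So $x\lr y$ says that light can travel between $x$ and $y$ and nothing
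slower can. The relation is symmetric and carries no direction of time.
In Minkowski spacetime it is the relation used in \cite{MSS}. Put
\[
C(x)=\{y:x\lr y\},\qquad L(x,y)=C(x)\cap C(y).
\]
A \emph{ray} is the image of an inextendible null geodesic.

We use the following standard facts. For (F1)--(F3) see
\cite[Chs.~10, 14]{ON}, and for (F4) see \cite[Thm.~3.1]{MinL}.
Only (F3) needs more than strong causality.

\begin{enumerate}[(F1)]
\item The relation $\ll$ is open, and each of $x\le y\ll z$ and
$x\ll y\le z$ implies $x\ll z$. If a causal curve runs from $x$ to $y$
and $x\not\ll y$, then up to parametrization it is an achronal null
geodesic, and no interior point of it is conjugate to an endpoint.
\item Every event has arbitrarily small causally convex open
neighbourhoods, each inside a convex normal neighbourhood. For distinct
$x,y$ in such a set, $x\le y$ (respectively $x\ll y$) holds iff the
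short geodesic from $x$ to $y$ is future-directed causal (timelike), and
then $\tau(x,y)$ is its length. In particular, rays are embedded curves.
\item The relation $\le$ is closed and $\tau$ is finite and continuous.
If $x<y$, some causal geodesic from $x$ to $y$ has length $\tau(x,y)$.
\item Let causal curves run from $x_n\to x$ to $y_n\to y\ne x$. Then
one of two things happens along a subsequence. Either the curves,
suitably parametrized, converge uniformly to a causal curve from $x$ to
$y$, whose length is at least the upper limit of their lengths. Or they
have a future-inextendible limit curve starting at $x$ and a
past-inextendible one ending at $y$, and $(s,t)$ is in the closure of
$\le$ for every $s$ on the first and $t$ on the second. The latter
cannot happen if the curves stay in a compact set.
\end{enumerate}

Two non-parallel null vectors are never orthogonal, and three pairwise
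non-parallel null vectors are linearly independent. If $k_0,k_1$ are
null and $\la k_0,k_1\ra=1$, then the null vectors $k$ with
$\la k,k_1\ra=1$ form the paraboloid
\begin{equation}\label{parab}
k=k_0+\xi+\tfrac12|\xi|^2k_1,\qquad
\xi\perp k_0,k_1,\quad |\xi|^2=-\la\xi,\xi\ra .
\end{equation}
Since $d\ge3$, their differences span $k_1^\perp$.

\section{The main theorems}

\begin{theorem}[Light defines the geometry]\label{main}
In the models $\la M,\lambda\ra$ one can define a set of tuples of
events of a fixed length, called \emph{frames}, and for every frame $f$
\begin{enumerate}[(i)]
\item a copy $\R_f$ of $\R$;
\item a nonempty open set $U_f$ and a smooth chart
$x_f\colon U_f\to\R_f^d$, such that the sets $U_f$ cover $M$;
\item the matrix $g^f$, in this chart, of the positive multiple of $g$
whose determinant has absolute value $1$;
\item the isomorphism $\iota_{fh}\colon\R_f\to\R_h$, for every frame $h$
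such that $U_h$ meets $U_f$.
\end{enumerate}
\end{theorem}

Derivatives of definable functions are definable. Hence every polynomial
condition on $g^f$ and its derivatives is a first-order statement about
light. One sentence says that $M$ is locally conformally flat, for
example, and Corollary~\ref{confvac} gives a sentence for the
conformal form of the vacuum equations on a dense open set.

\begin{theorem}[Finitely many events determine the spacetime]\label{rigid}
Let $\bar a$ be a finite tuple in $M$ that contains a frame, and let
$\bar b$ be a tuple in a spacetime $N$. Suppose that $\bar a$ satisfies
the same formulas in $\la M,\lambda\ra$ as $\bar b$ does in
$\la N,\lambda\ra$. Then exactly one conformal diffeomorphism $M\to N$
takes $\bar a$ to $\bar b$. Moreover, every elementary embedding
$\la M,\lambda\ra\to\la N,\lambda\ra$ is a conformal diffeomorphism
onto $N$.
\end{theorem}

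\begin{theorem}\label{strong}
Theorems~\ref{main} and \ref{rigid} hold for all strongly causal
spacetimes if $\lambda$ is replaced by $\le$.
\end{theorem}

Call a partial order \emph{connected} if any two elements are joined by
a finite sequence in which neighbours are comparable. Call it
\emph{complete} if every nonempty chain that is bounded above has a
supremum, and dually. By the L\"owenheim--Skolem theorem, a
characterization of spacetimes needs some conditions that are not
first-order. These two are enough.

\begin{theorem}[Which orders are spacetimes]\label{rep}
There is a decidable set $\Caus$ of first-order sentences in the
language $\{\le\}$ whose connected complete models are, up to
isomorphism, exactly the causal orders of the smooth globally hyperbolic
spacetimes of dimension $d$.
\end{theorem}

\begin{theorem}[Synthetic general relativity]\label{repmetric}
There is a decidable set $\Metr\supseteq\Caus$ of first-order sentences
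in the language $\{\le,\preceq\}$ whose connected complete models are,
up to isomorphism, exactly the models $\la M,\le,\preceq\ra$ of these
spacetimes. The model determines $g$ up to a constant factor. A single
further sentence $\Vac$ holds iff $\mathrm{Ric}(g)=0$.
\end{theorem}

The axioms are listed in Section~\ref{sec-ax}. They are phrased in terms
of the notions defined in Theorem~\ref{main}, and they become long when
the definitions are written out.

\section{Sketch of the proof}

The main work is in Theorem~\ref{main}. First we find a formula which
says that two lightlike related events are not cut points of each other.
Near such a pair, $\lambda$ is a smooth hypersurface in $M\times M$.
This lets us define the topology, and then a smooth operation:
intersecting a ray with a light cone.

Next we fix a ray $\ell$ through an event $p$. A few such intersections
produce maps $\ell\times\ell\to\ell$ near $(p,p)$, with linear part
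\[
(s,t)\longmapsto(1-c)s+ct .
\]
Here $c$ depends only on four null directions at $p$, so curvature does
not affect it. Equality of slopes can be expressed topologically.
Composition then multiplies slopes, and the map with $c=1/2$ averages
them. This gives a copy of $\R$.

Finally, we pass from an event near $p$ to a null direction at $p$ by
three more intersections, and record its value of $c$. Among these
functions are $d$ that form a chart. At every stage the nondegeneracy we
need is itself expressed by a formula, and this is why the same
definitions work in all spacetimes.

\section{Light rays and topology}\label{sec-rays}

\begin{definition}
A pair $(x,y)$ of distinct events is \emph{regular} if they are the ends
of a null geodesic segment that has an achronal prolongation past at
least one end.
\end{definition}

By (F2), sufficiently close distinct points of a ray form a regular
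pair. The next lemma is a form of the standard regularity of light cones
before the cut locus.

\begin{lemma}\label{regular}
Let $(x,y)$ be regular, with geodesic $\gamma\colon[0,1]\to M$.
\begin{enumerate}[(i)]
\item $\gamma$ is the only causal curve joining $x$ and $y$.
\item On an open neighbourhood of $(x,y)$ there is a smooth map $v$ with
$\exp_{x'}v(x',y')=y'$ and $v(x,y)=\dot\gamma(0)$, such that
$\Gamma=\la v,v\ra$ vanishes exactly on $\lambda$. All its zeros are
regular pairs. Its two partial gradients at $(x,y)$ are
$-2\dot\gamma(0)$ and $2\dot\gamma(1)$.
\item $L(x,y)$ is an interval of the ray containing $\gamma$, with $x$
and $y$ in its interior. We call this ray the \emph{ray $xy$}.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that $\gamma$ is future-directed and achronal on
$[0,1+\varepsilon]$. Any other causal curve from $x$ to $y$, followed by
$\gamma|_{[1,1+\varepsilon]}$, would fail to be a geodesic, contrary to
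(F1). This proves (i).

By (F1), $y$ is not conjugate to $x$. So the inverse function theorem
gives $v$, as the unique solution near $\dot\gamma(0)$, and the Gauss
lemma gives the gradients.

We claim that, for $(x',y')$ near $(x,y)$, every future-directed causal
geodesic $[0,1]\to M$ from $x'$ to $y'$ has initial velocity $v(x',y')$.
Take such geodesics with ends $(x_n,y_n)\to(x,y)$ and initial velocities
$w_n$. It suffices to find a subsequence with $w_n\to\dot\gamma(0)$. The
geodesics eventually lie in the compact set $J(x^-,y^+)$, where
$x^-\ll x$ and $y\ll y^+$. By (F4) and (i), a subsequence converges to
$\gamma$. Along a further subsequence the initial directions converge,
necessarily to that of $\gamma$. So $w_n=t_ne_n$ with $t_n>0$ and
$e_n\to\dot\gamma(0)$. If $t_n>1+\delta$ infinitely often for some small
$\delta>0$, then $\gamma(1+\delta)\in\gamma[0,1]$, which gives a closed
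causal curve. Any limit point $t\le1$ of $(t_n)$ satisfies
$\gamma(t)=y$, so $t=1$. This proves the claim.

By the claim and (F3), near $(x,y)$ we have $x'\le y'$ iff $\Gamma\ge0$,
and $x'\ll y'$ iff $\Gamma>0$. Also $y'\not\le x'$, since $\le$ is
closed. Hence $\lambda$ is the zero set of $\Gamma$. Prolonging the
geodesic of a zero slightly at both ends gives another zero. So the
prolongation is achronal, and (ii) follows.

Three distinct, pairwise lightlike related events form a chain. By (F1)
they lie on one achronal null segment. Thus $L(x,y)$ is the union of the
achronal null segments containing $x$ and $y$, and (iii) follows from
(i) and the preceding paragraph.
\end{proof}

\begin{lemma}\label{regdef}
Regularity is definable. So is equality of the rays $ua$ and $ub$, for
regular pairs $(u,a)$ and $(u,b)$.
\end{lemma}

\begin{proof}
Let $x\lr y$ and $x\ne y$. We show that $(x,y)$ is regular iff
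\[
L(x,z)\subseteq L(x,y)\quad\text{for some }z\in L(x,y)\setminus\{x,y\}.
\]
If the pair is regular, take $z$ slightly beyond $y$. Every achronal
null segment containing $x$ and $z$ then contains $y$. If the pair is
not regular, every $z\in L(x,y)\setminus\{x,y\}$ lies between $x$ and
$y$ on an achronal null segment. Then $(x,z)$ is regular, so $L(x,z)$
contains points beyond $x$, and these are not in $L(x,y)$.

If the rays $ua$ and $ub$ are equal, then $L(u,a)\cap L(u,b)$ is
infinite. If they differ, then by Lemma~\ref{regular}(i) no point $z$ of
this set forms a regular pair with $u$. So $z$ is $u$ or an endpoint of
$L(u,a)$, and the set has at most three elements.
\end{proof}

\begin{prop}\label{topology}
The topology of $M$ has a definable base.
\end{prop}

\begin{proof}
Call $(a,b)$ \emph{good for $x$} if, for some $u$, the pairs $(u,x)$,
$(u,a)$ and $(u,b)$ are regular and have three different rays. The cones
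$C(x)$, $C(a)$ and $C(b)$ then have independent normals at $u$. By
Lemma~\ref{regular}(ii) and the implicit function theorem, $C(y)$ meets
$L(a,b)$ for every $y$ near $x$. So if $(a,b)$ and $(a',b')$ are both
good for $x$, then
\[
N=\{y: C(y)\text{ meets both }L(a,b)\text{ and }L(a',b')\}
\]
is a neighbourhood of $x$.

Let $O\ni x$ be as in (F2). We show that $N$ can be chosen inside $O$.
Choose $u<x<u'$ in $O$ on two different rays through $x$, so that
$u\ll u'$. Choose $a<u<b$ in $O$ on two further rays through $u$, and
$a'<u'<b'$ in $O$ on two further rays through $u'$. Take them close
enough that $b\ll a'$. Then $a\ll b$ and $a'\ll b'$, and both pairs are
good for $x$. By (F1),
\[
s\ll t\ \Longrightarrow\ L(s,t)\subseteq J(s,t).
\]
Thus every $y\in N$ lies in $L(s,t)$ for some $s\in J(a,b)$ and
$t\in J(a',b')$. Since $s\ll t$, we get $y\in J(a,b')\subseteq O$.

So a set is a neighbourhood of $x$ iff it includes one of the sets $N$
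belonging to $x$. The interiors of the sets $N$ are therefore definable,
and they form a base.
\end{proof}

We call the members of this base \emph{basic}. From now on, limits and
continuity can be used in formulas.

\begin{definition}
$\Cross(a,b,x,z)$ means that $(a,b)$ and $(x,z)$ are regular,
$z\in L(a,b)$, and the rays $ab$ and $xz$ differ.
\end{definition}

This relation is definable, because its last clause says that $z$ is
isolated in $L(a,b)\cap L(x,z)$.

\begin{lemma}\label{cross}
Suppose $\Cross(a,b,x,z)$. For $(a',b',x')$ near $(a,b,x)$ with
$a'\lr b'$, the ray $a'b'$ meets $C(x')$ in exactly one point $z'$ near
$z$, and $z'$ depends smoothly on $(a',b',x')$. If $z=a$, then also
$\Cross(a',b',x',z')$.
\end{lemma}

\begin{proof}
Parametrize the ray by $\gamma'(t)=\exp_{a'}(t\,v(a',b'))$, and let
$t_0$ be the parameter of $z$ on the original ray. Let $\Gamma$ belong
to the pair $(x,z)$. At the original data, the $t$-derivative of
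$\Gamma(x',\gamma'(t))$ is the product of two non-parallel null vectors,
so it is nonzero. Hence there is a unique zero with $|t-t_0|<\delta$,
for a small fixed $\delta$, and it depends smoothly on the data. Nearby
rays meet a small causally convex neighbourhood of $z$ only for
$|t-t_0|<\delta$, which gives uniqueness near $z$.

If $z=a$, then $z'\lr b'$ by Lemma~\ref{regular}(ii) for $(a,b)$, and so
$z'\in L(a',b')$. The other conditions persist by the same lemma.
\end{proof}

In the case $z=a$ we write $z'=[a'b'\,|\,x']$. This denotes a germ of a
map at $(a,b,x)$.

Every germ below is composed of a bounded number of these brackets.
List the intermediate points as extra coordinates of its graph. By
Lemma~\ref{cross}, near the original configuration this graph is cut out
by a conjunction of $\Cross$ conditions. Consequently, statements such
as ``this equation between germs has solutions arbitrarily near the
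original configuration'' are first-order.

\section{Real numbers}\label{sec-real}

A \emph{beacon for $p$} is a pair $\beta=(a,a^*)$ such that $(p,a)$ and
$(a,a^*)$ are regular and have different rays. It gives a smooth germ
\[
u_\beta(x)=[aa^*\,|\,x],\qquad u_\beta(p)=a .
\]
Let $k$ be tangent to the ray $pa$ at $p$, and let $m$ be tangent to the
ray $aa^*$ at $a$. Differentiating $\Gamma(x,u_\beta(x))=0$ at $p$ gives
\begin{equation}\label{du}
du_\beta(w)=\kappa\la k,w\ra\,m\qquad\text{for some }\kappa\ne0 .
\end{equation}

A \emph{station at $p$} is a tuple $e=(p,a_0,\beta_1,\beta_2)$ such that
$(p,a_0)$ is regular, $\beta_i=(a_i,a_i^*)$ is a beacon for $p$ for
$i=1,2$, and the rays $pa_0,pa_1,pa_2$ are different. Stations are
definable, and there is one at every event because $d\ge3$. Fix a
station, and let $k_0,k_1,k_2$ be tangent to its three rays at $p$. Let
$\ell$ be the ray $pa_0$, with an affine parameter that vanishes at $p$.

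Let $A$ be the set of all $a$ such that $(p,a)$ is regular and the ray
$pa$ differs from $pa_0$ and $pa_1$. Let $B$ be the set of beacons
$\beta=(a,a^*)$ for $p$ with $a\in A$. Both sets are definable. By
Lemma~\ref{regular}(ii) they are manifolds, and the maps $\beta\mapsto a$
and $a\mapsto(\text{direction of }k)$ are submersions. Put
\[
c(\beta)=c(a)=
\frac{\la k,k_0\ra\la k_1,k_2\ra}{\la k,k_1\ra\la k_0,k_2\ra}.
\]
This does not depend on the scaling of the four vectors. If $k$ and
$k_2$ have parameters $\xi$ and $\xi_2$ in \eqref{parab}, then
$c=|\xi|^2/|\xi_2|^2$, with $\xi\neq0$. Hence \emph{$c$ is a submersion
onto $(0,\infty)$, both on $A$ and on $B$.}

For $\beta\in B$ define germs at $(p,p)$ by
\[
\Pi_\beta(x,y)=[x\;u_{\beta_1}(x)\,|\,u_\beta(y)],\qquad
F_\beta(x,y)=[p\,a_0\,|\,u_{\beta_2}(\Pi_\beta(x,y))].
\]
Both take $(p,p)$ to $p$, and $F_\beta$ has values in $\ell$. By
Lemma~\ref{cross} they are jointly smooth in $(\beta,x,y)$.

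\begin{lemma}\label{linear}
The restriction of $F_\beta$ to $\ell\times\ell$ has linear part
$(s,t)\mapsto(1-c(\beta))s+c(\beta)t$.
\end{lemma}

\begin{proof}
The point $z=\Pi_\beta(x,y)$ is reached from $x$ along a null geodesic,
after a parameter time that vanishes at $(p,p)$. So $dz(v,w)-v$ is a
multiple of $k_1$. Both $z$ and $y$ lie on $C(u_\beta(y))$.
Differentiating the two resulting equations and subtracting gives
$\la k,dz(v,w)\ra=\la k,w\ra$. Therefore
\[
d\Pi_\beta(v,w)=v+\frac{\la k,w-v\ra}{\la k,k_1\ra}\,k_1 .
\]
In the same way, $z\mapsto[p\,a_0\,|\,u_{\beta_2}(z)]$ has differential
$w\mapsto\la k_2,w\ra k_0/\la k_2,k_0\ra$. Compose the two, with
$v=sk_0$ and $w=tk_0$.
\end{proof}

The \emph{slope} of a smooth germ $(\ell,p)\to(\ell,p)$ is its
derivative at $p$. Thus the germ $j_\beta(y)=F_\beta(p,y)$ has slope
$c(\beta)$.

\begin{lemma}\label{slope}
A smooth germ $h\colon(\ell,p)\to(\ell,p)$ has slope $c(\beta)$ iff
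every neighbourhood of $(\beta,p)$ in $B\times\ell$ contains a pair
$(\beta',y)$ with $y\ne p$ and $j_{\beta'}(y)=h(y)$.
\end{lemma}

\begin{proof}
In the parameter of $\ell$, the quotient
$D(\beta',t)=(j_{\beta'}(t)-h(t))/t$ extends continuously to $t=0$, with
$D(\beta',0)=c(\beta')-h'(0)$. If $D(\beta,0)\ne0$, then $D$ has no
zeros near $(\beta,0)$. Suppose that $D(\beta,0)=0$. Since $c$ is a
submersion, every neighbourhood of $\beta$ contains a path at whose ends
$D(\cdot,0)$ has opposite signs. The same holds for $D(\cdot,t)$ when
$t\ne0$ is small, so $D(\cdot,t)$ has a zero on the path.
\end{proof}

\begin{prop}\label{field}
Each station $e$ defines a copy $\R_e$ of $\R$, and the function
$c\colon A\to\R_e$ is definable.
\end{prop}

\begin{proof}
Let $\beta\in B$ represent the number $c(\beta)$. By Lemma~\ref{slope},
the right-hand sides below are first-order:
\begin{align*}
c(\beta)=c(\beta')&\iff j_{\beta'}\text{ has slope }c(\beta),\\
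c(\beta)=c(\beta')c(\beta'')&\iff
 j_{\beta'}\circ j_{\beta''}\text{ has slope }c(\beta),\\
c(\eta)=\tfrac12&\iff F_\eta(\cdot,p)\text{ has slope }c(\eta).
\end{align*}
If $c(\eta)=\frac12$, then
$y\mapsto F_\eta(j_{\beta'}(y),j_{\beta''}(y))$ has slope
$\frac12(c(\beta')+c(\beta''))$. So addition of positive reals is
definable as well, and with it their order. Finally, let
$(\beta,\beta')\in B^2$ represent $c(\beta)-c(\beta')$.
\end{proof}

\section{Coordinates and the metric}\label{sec-coord}

Keep the station $e$ at $p$. Choose events $a,a^*,b,b^*$ and nonempty
basic open sets $U,W_1,W_2,W_3$. Suppose that for each $q\in U$ exactly
one triple $(u,u',z)\in W_1\times W_2\times W_3$ satisfies
\begin{equation}\label{reading}
\Cross(a,a^*,q,u),\quad\Cross(b,b^*,u,u'),\quad\Cross(u,u',p,z),\quad
z\in A,
\end{equation}
and that this triple depends continuously on $q$. Then we call the
function $U\to\R_e$, $q\mapsto c(z)$, a \emph{reading}. These
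requirements are first-order, so the readings form a definable family.
By Lemma~\ref{cross}, every reading is smooth on its whole domain.

\begin{lemma}\label{enough}
Some $d$ readings form a smooth chart around $p$.
\end{lemma}

\begin{proof}
Fix $a\in A$, and let $k$ and $n$ be tangent to the ray $pa$ at $p$ and
at $a$. Then $T_aA=n^\perp$, and $dc$ is nonzero on this space. By
\eqref{parab}, there are null vectors $m,m'$ at $a$ with
\[
\la n,m\ra=\la n,m'\ra=1,\qquad dc(m-m')\ne0 .
\]
Choose a beacon $(a,a^*)$ for $p$ with $m$ tangent to the ray $aa^*$.
Choose a beacon $(b,b^*)$ for $a$ with $m'$ tangent to the ray $ab$. At
$q=p$, the triple $(a,b,a)$ solves \eqref{reading}. By
Lemma~\ref{cross}, the germs
\[
u=[aa^*\,|\,q],\qquad u'=[bb^*\,|\,u],\qquad z=[uu'\,|\,p]
\]
give a reading on every sufficiently small basic neighbourhood of $p$.

As in Lemma~\ref{linear}, $dz-du$ is a multiple of $m'$. Also
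$\la n,dz\ra=0$, because $z\in A$. So \eqref{du} gives
$dz(w)=\kappa\la k,w\ra(m-m')$. The differential of the reading at $p$
is therefore a nonzero multiple of $\la k,\cdot\ra$. Now repeat this for
$d$ points of $A$ whose vectors $k$ are linearly independent.
\end{proof}

We also have to recognize charts by a formula. Injectivity alone does
not rule out critical points.

\begin{lemma}\label{test}
Let $\varphi$ be a smooth real function near $q$. Then $d\varphi_q\ne0$
iff there are a station at $q$, with ray $\ell$, and a beacon $\eta$
with $c(\eta)=\frac12$ for that station, such that
\[
|\varphi(j_\eta(y))-\varphi(q)|>\tfrac13|\varphi(y)-\varphi(q)|
\quad\text{for all }y\in\ell\setminus\{q\}\text{ near }q .
\]
\end{lemma}

\begin{proof}
If $d\varphi_q\ne0$, choose $\ell$ so that $\varphi|_\ell$ has nonzero
derivative at $q$. The ratio of the two absolute values then tends to
$\frac12$.

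Conversely, iterate $j_\eta$ from a point of $\ell\setminus\{q\}$ near
$q$. The iterates $y_n$ have nonzero parameters of size $O(0.55^n)$. The
inequality gives $|\varphi(y_n)-\varphi(q)|\ge\delta3^{-n}$ for some
$\delta>0$ and all $n\ge1$. If $d\varphi_q$ were zero, this quantity
would be $O(0.55^{2n})$. That is impossible, since $0.55^2<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A \emph{frame} $f$ consists of a station $e$ and the parameters of $d$
of its readings on a common domain $U_f$, subject to two conditions.
The readings must form an injective map $x_f$, and each nontrivial
$\R_e$-linear combination of them must have nonzero differential
everywhere on $U_f$. By Lemma~\ref{test} this is first-order. Put
$\R_f=\R_e$. Each $x_f$ is a smooth chart, and these charts cover $M$ by
Lemma~\ref{enough}. This proves (i) and (ii).

A direction at $q\in U_f$ is null iff, for some regular pair $(q,a)$, it
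is a limit of the directions of $x_f(y)-x_f(q)$ as $y\to q$ in
$L(q,a)\setminus\{q\}$. So the null cone is definable in coordinates.
The quadratic forms vanishing on it are the multiples of $g_q$. Exactly
one of them has signature $(+,-,\dots,-)$ and determinant of absolute
value $1$. This proves (iii).

For (iv), let $T=x_h\circ x_f^{-1}$, let $\xi$ be in its domain, and let
$w=(1,0,\dots,0)$. For positive $r\in\R_f$ we have
\begin{equation}\label{iota}
\iota_{fh}(r)=\lim_{t\to0^+}
\frac{\|T(\xi+rtw)-T(\xi)\|}{\|T(\xi+tw)-T(\xi)\|},
\end{equation}
because $dT_\xi(w)\neq0$. The arguments of $T$ are computed in $\R_f$
and the quotient in $\R_h$, so the formula presupposes no identification
of the two fields. It extends to all $r$ by $\iota_{fh}(-r)=-\iota_{fh}(r)$.
\end{proof}

Light does not detect the conformal factor. It does detect, in the
following sense, whether some choice of that factor solves Einstein's
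vacuum equations.

\begin{corollary}\label{confvac}
There is a sentence that holds in $\la M,\lambda\ra$ iff every event in
some dense open set has a neighbourhood on which $g$ is conformal to a
Ricci-flat metric.
\end{corollary}

\begin{proof}
We use the tractor bundle \cite{BEG}. Over $U_f$ it is a trivial bundle
of rank $d+2$, with a linear form $\sigma$, a quadratic form, and a
connection preserving the quadratic form. Their coefficients are fixed
rational expressions in $g^f$ and its derivatives. The local Ricci-flat
metrics conformal to $g$ are exactly the $\sigma(I)^{-2}g^f$, where $I$
is a parallel null section and $\sigma(I)$ has no zeros.

Let $K_j(q)$ be the common kernel at $q$ of the curvature and its
covariant derivatives up to order $j$. It is definable, and it contains
the value of every local parallel section. On a dense open set,
$K_0\supseteq\dots\supseteq K_{d+3}$ have locally constant dimensions.
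There, locally, $K_j=K_{j+1}$ for some $j\le d+2$. Differentiating the
equations of $K_j$ shows that it is preserved by the connection, and it
is flat. So every vector in it extends to a local parallel section. The
required sentence says that the set of $q$ at which $K_{d+2}(q)$
contains a null vector with $\sigma\ne0$ has dense interior.
\end{proof}

\section{Transformations}\label{sec-trans}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $f$ be the frame in $\bar a$. In this proof,
\emph{$\bar a$-definable} means definable in $\la M,\lambda\ra$ by some
formula with parameters $\bar a$; the formula may depend on $M$. A
\emph{marked chart} is an $\bar a$-definable smooth chart onto an open
box in $\R_f^d$ with rational vertices. Let $O$ be the union of the
domains of the marked charts. It includes $U_f$. Points with rational
marked coordinates are $\bar a$-definable, and they are dense in $O$.

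\emph{Step 1: if $y\in O$ and $(y,q)$ is regular, then $q\in O$.}
Suppose not. Replace $q$ by the first point outside $O$ on the segment
from $y$, so that $q$ is in the closure of $O$. The rays from $q$ to the
points of $C(q)$ near $y$ fill an open set of null directions. Hence, in
a marked chart around $y$, we can choose short timelike coordinate
segments $s_1,\dots,s_d$ with rational endpoints that cross $C(q)$ at
points whose directions $k_1,\dots,k_d$ at $q$ are independent.

Let $t_i(q')\in\R_f$ be the parameter of the point where $s_i$ meets
$C(q')$, whenever there is exactly one such point. The partial map
$t=(t_1,\dots,t_d)$ is $\bar a$-definable. By Lemma~\ref{regular}(ii),
it is defined and smooth near $q$, and $dt_i$ is a nonzero multiple of
$\la k_i,\cdot\ra$ at $q$. So $t$ is a chart on a basic neighbourhood
$W$ of $q$.

It remains to remove the parameters of $W$. Choose a rational open box
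$Q$ with $t(q)\in Q\subseteq t(W)$, and let $\sigma\colon Q\to W$ be
inverse to $t$. The open set $\sigma(Q)$ meets $O$, so it contains an
$\bar a$-definable point $q_0$. Let $\sigma'\colon Q\to M$ be any
continuous right inverse of $t$ that passes through $q_0$. The set where
$\sigma'=\sigma$ is nonempty and closed. It is also open, because $t$ is
injective on $W$. Thus $\sigma'=\sigma$. We can therefore define
$\sigma$ by quantifying over all basic open sets on which $t$ has such
an inverse. Then $\sigma^{-1}$ is a marked chart around $q$, a
contradiction.

\emph{Step 2: $O=M$.} Let $x$ be in the closure of $O$, and let
$\beta=(a,a^*)$ be a beacon for $x$. Take $y\in O$ near $x$. In the
sequence $y,u_\beta(y),a,x$, neighbours are equal or form regular pairs.
By Step 1, $x\in O$. So $O$ is open and closed, and $M$ is connected.

\emph{Step 3: transfer to $N$.} Formula \eqref{iota} works for any two
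overlapping definable smooth charts. Hence ``this formula defines a
marked chart'' is expressed by countably many formulas about $\bar a$.
They say that it defines a homeomorphism from an open set onto the given
box, that \eqref{iota} gives a field isomorphism for each overlapping
frame, and that the transition maps to and from these frames are $C^k$,
for $k=1,2,\dots$. So the marked charts $\chi$ of $(M,\bar a)$
correspond bijectively to the marked charts $\chi'$ of $(N,\bar b)$, and
the latter cover $N$ by Step 2.

Corresponding transition maps have the same domain, since their domains
are open and include the same rational boxes. Their values at rational
points determine the same cuts in $\mathbb Q$, so by continuity the maps
are equal. For the same reason, corresponding charts have the same
normalized metric coefficients, and they give the entries of $\bar a$
and of $\bar b$ the same coordinates. Thus the maps
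$\chi'^{-1}\circ\chi$ fit together to form a conformal diffeomorphism
$\Phi\colon M\to N$ with $\Phi(\bar a)=\bar b$.

Finally, let $\Psi$ be an elementary embedding with
$\Psi(\bar a)=\bar b$. It induces a field embedding between two copies
of $\R$, and this must be the identity of $\R$. So $\chi'\circ\Psi=\chi$
for every marked chart, and $\Psi=\Phi$. Applied to any frame $\bar a$,
this proves the last assertion of the theorem. It also proves
uniqueness, because a conformal diffeomorphism is an isomorphism for
$\lambda$.
\end{proof}

\section{Axioms}\label{sec-ax}

We first recall that $\le$ defines $\ll$, and hence $\lambda$, in
strongly causal spacetimes; the idea is from \cite{KP}. Indeed,
\begin{equation}\label{ll}
x\ll y\iff\exists z\,\exists w\,
\bigl(x<z\le w<y\text{ and }J(z,w)\text{ is not a chain}\bigr).
\end{equation}
If $x\ll y$, take $x\ll z\ll w\ll y$. If $x\not\ll y$, then by (F1) all
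of $J(z,w)$ lies on the prolongation of one null geodesic from $x$ to
$z$.

So the formulas of Theorem~\ref{main} can be written using $\le$ alone,
and then they can be read in any model $\la P,\le\ra$. The set $\Caus$
consists of the following axioms.

\begin{enumerate}[({A}1)]
\item $\le$ is a partial order.
\item The sets $U_f$ cover $P$. Each $\R_f$ is an ordered field, $x_f$
maps $U_f$ bijectively onto an open subset of $\R_f^d$, and $g^f$ is a
$C^k$ field of symmetric matrices of signature $(+,-,\dots,-)$. If $U_f$
meets $U_h$, then $\iota_{fh}$ is an isomorphism of ordered fields. The
transition map then has open domain, is $C^k$, and pulls $g^h$ back to a
positive multiple of $g^f$. (This is one axiom for each $k\geq1$.)
\end{enumerate}

A \emph{ball} is the preimage under some $x_f$ of an open ball whose
closure lies in $x_f(U_f)$. Its \emph{sphere} is the preimage of the
boundary. By (A2), the balls are a definable base for a topology.

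\begin{enumerate}[({A}1)]\setcounter{enumi}{2}
\item $\le$ is closed. For each ball $V\ni x$ there is a ball $V'\ni x$
such that $J(y,z)\subseteq V$ for all $y,z\in V'$.
\item If $x\le y$ and exactly one of them lies in a given ball, then
$J(x,y)$ meets its sphere.
\item For each frame $f$ there are an order-preserving coordinate
segment $\sigma\colon[0,1]\to U_f$ and an affine function $t$ of the
coordinates, with $t(\sigma(s))=s$, such that
$J(\sigma(0),\sigma(1))\subseteq U_f$ and $t$ is order-preserving on
this set.
\item At each $x\in U_f$, exactly one of the two open timelike cones of
$g^f$, say $T_x$, has the following two properties, and it varies
continuously with $x$.
\begin{enumerate}[(a)]
\item If $v\in T_x$, then $x-sv'<x<x+sv'$ for all $(s,v')$ near $(0,v)$
with $s>0$.
\item As $y\to x$ with $y>x$, the direction of $y-x$ approaches the
closure of $T_x$.
\end{enumerate}
\end{enumerate}

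\begin{proof}[Proof of Theorem~\ref{rep}]
In a spacetime, (A2) is Theorem~\ref{main}. Axiom (A4) holds because
causal curves are connected, and the other axioms follow from (F2) and
(F3). For (A5), take a short timelike segment and a function $t$ with
timelike gradient. The order is connected because $M$ is connected and
$\ll$ is open. A chain that is bounded above has a tail in some compact
$J(x,y)$. As a net it therefore has a cluster point, and this is its
supremum because $\le$ is closed. Infima are dual.

Conversely, let $\la P,\le\ra$ be a connected complete model of $\Caus$.

\emph{Step 1: $P$ is a manifold.} Take $\sigma$ and $t$ from (A5). If
$S\subseteq[0,1]\subseteq\R_f$ is nonempty, then $t(\sup\sigma(S))$ is a
least upper bound of $S$. So $\R_f$ is uniquely isomorphic to $\R$. By
(A2), $P$ is a smooth manifold with a conformal Lorentzian structure,
and (A6) gives it a time orientation. It is Hausdorff, because $\le$ is
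closed and antisymmetric.

In dimension at least three, a conformal structure determines a
principal bundle with a canonical parallelism, its Cartan connection
\cite[\S1.6]{CS}. The construction is local, so it does not require
paracompactness. The parallelism gives the total space a Riemannian
metric. Hence the components of the total space are second countable,
and so are those of $P$. We can now choose a metric $g$ in the conformal
class by a partition of unity. Write $\le_g$ and $\ll_g$ for its causal
relations.

\emph{Step 2: $x\le_g y$ implies $x\le y$.} By (A6)(a), each point of a
smooth future-directed timelike curve is above the points shortly before
it and below those shortly after it. By compactness and transitivity the
curve is increasing. So $\ll_g$ is contained in the closed relation
$\le$, and $\le_g$ is contained in the closure of $\ll_g$.

\emph{Step 3: a chain $D$ with supremum $s$ converges to $s$.} Suppose
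that a ball $V\ni s$ misses $D$. By (A3) and (A4), the sets $J(y,s)$ for
$y\in D$ cut the sphere of $V$ in nested nonempty compact sets. A common
point is an upper bound of $D$ strictly below $s$, which is impossible.
So $D$ meets every ball around $s$. By (A3), every such ball then
contains a tail of $D$. The dual statement holds for infima.

\emph{Step 4: $x\le y$ implies $x\le_g y$.} Let $D$ be a maximal chain
in $J(x,y)$. By maximality it contains the suprema and infima of its
nonempty subsets, and by (A4) it is densely ordered. So it is compact
and connected in its order topology, and by Step 3 its inclusion into
$P$ is continuous. It therefore suffices to prove $a\le_g b$ when the
interval $[a,b]$ of $D$ lies in a convex normal neighbourhood $O$.

Take $o\in O$ in the timelike past of $a$ within $O$. For $z\in O$ put
$v(z)=\exp_o^{-1}z$ and $\varphi(z)=\la v(z),v(z)\ra$. Consider the set
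of $z\in[a,b]$ such that $v(z)$ is future-directed and
$\varphi(z)\ge\varphi(a)>0$. It is closed and contains $a$, so it has a
greatest element $z_0$. The gradient of $\varphi$ at $z_0$ is
future-directed and timelike. By (A6)(b), $\varphi(z)>\varphi(z_0)$ for
all $z>z_0$ near $z_0$. This forces $z_0=b$. So $\exp_o^{-1}b$ is
future-directed and timelike, and letting $o\to a$ gives $a\le_g b$.

\emph{Step 5: global hyperbolicity.} Now $\le$ equals $\le_g$. So $P$ is
a connected manifold, and it is strongly causal by (A3). Suppose that
the closed set $J(x,y)$ is not compact. Apply (F4) to causal curves from
$x$ to $y$ through points that leave every compact set. We get a
future-inextendible causal curve below $y$. By completeness and Step 3
it has a future endpoint, a contradiction. (This last step is the known
implication of \cite{OS,MinC}.)
\end{proof}

We now add the relation $\preceq$. A \emph{unit} consists of a frame
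$h$, an event $o\in U_h$ and a future-directed timelike vector $u$ at
$o$, given in coordinates. We write $|v|=\sqrt{\la v,v\ra}$ for timelike
$v$.

\begin{lemma}\label{unit}
In $\la M,\le,\preceq\ra$, the matrix $G^f$ of the metric $g/|u|^2$ in
any frame $f$ is definable from $f$ and the unit.
\end{lemma}

\begin{proof}
Let $v$ be future-directed and timelike at $p\in U_f$. By (F2), for
small $s>0$ the function $\tau(p,p+sv)$ is continuous and strictly
increasing, and it equals $s|v|+o(s)$. So for small positive $t\in\R_h$
there is a unique small positive $s(t)\in\R_f$ with
\[
\tau(p,p+s(t)v)=\tau(o,o+tu).
\]
This germ is definable from $\preceq$, and $s(t)/t\to|u|/|v|$. As in
\eqref{iota}, the limit of $s(rt)/s(t)$ defines the isomorphism
$\R_h\to\R_f$. Hence $|v|/|u|$ is definable as an element of $\R_f$, and
these ratios determine $G^f$.
\end{proof}

The set $\Metr$ consists of $\Caus$ and the following axioms. The last
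two are required for every unit.

\begin{enumerate}[(B1)]
\item $\preceq$ is closed, and any two pairs are comparable. If
$p\not\ll q$, then $pq\preceq rs$ for all $r,s$. If $p\ll q$ and
$pq\preceq rs$, then $r\ll s$.
\item Each $G^f$ is a $C^k$ positive multiple of $g^f$, and the
transition maps pull these matrices back to one another. (This is one
axiom for each $k\geq1$.)
\item Let $p\ll q$ and $pq\preceq rs$, and choose frames around $q$ and
$s$. Then there is a future-directed vector $w$ at $s$, of $G$-length
$1$, with the following property. For each future-directed $v$ at $q$ of
$G$-length $1$ and each $\varepsilon\in(0,1)$,
\[
(p,\;q-tv')\preceq(r,\;s-(1-\varepsilon)tw)
\]
for all $(t,v')$ near $(0,v)$ with $t>0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{repmetric}]
Spacetimes satisfy (B1) by (F3), and (B2) by Lemma~\ref{unit}. For (B3),
scale $g$ so that $g=G$. Let $w$ be the final unit tangent of a longest
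geodesic from $r$ to $s$. Take a point $s_0$ on it shortly before $s$.
Then $\tau(s_0,\cdot)$ is smooth near $s$, with gradient $w$ at $s$. The
reverse triangle inequality gives
\begin{align*}
\tau(r,s-(1-\varepsilon)tw)&\ge\tau(r,s)-(1-\varepsilon)t-o(t),\\
\tau(p,q-tv')&\le\tau(p,q)-(1-\varepsilon/2)t
\end{align*}
for $(t,v')$ near $(0,v)$ with $t>0$. This proves (B3).

Conversely, take a connected complete model of $\Metr$ and fix a unit.
By Theorem~\ref{rep} and (B2), its order is the causal order of a
globally hyperbolic spacetime with metric $G$. Let $\tau$ belong to $G$.
We first show that
\begin{equation}\label{mono}
pq\preceq rs\ \Longrightarrow\ \tau(p,q)\le\tau(r,s).
\end{equation}
We may assume that $l=\tau(p,q)>0$. Let $\alpha\colon[0,l]\to P$ run
backwards from $q$ to $p$ along a longest geodesic, at unit speed. Fix
$\varepsilon\in(0,\frac12)$, and let $S$ be the set of $t\in[0,l]$ for
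which some $s'\in J(r,s)$ satisfies
\[
p\,\alpha(t)\preceq rs'\qquad\text{and}\qquad
\tau(s',s)\ge(1-2\varepsilon)t .
\]
By (B1), $0\in S$. The set $S$ is closed, by (B1), (F3) and the
compactness of $J(r,s)$. Suppose that $t=\max S<l$, with witness $s'$.
Then $p\ll\alpha(t)$, so $r\ll s'$. Take $w$ at $s'$ from (B3). For
small $\delta>0$, the point $s''=s'-(1-\varepsilon)\delta w$ lies in
$J(r,s')$ and satisfies
\[
p\,\alpha(t+\delta)\preceq rs''\qquad\text{and}\qquad
\tau(s'',s')\ge(1-2\varepsilon)\delta .
\]
So $t+\delta\in S$, a contradiction. Hence $l\in S$ and
$\tau(r,s)\ge(1-2\varepsilon)l$. This proves \eqref{mono}.

Now suppose that $\tau(p,q)\le\tau(r,s)$. If $\tau(p,q)=0$, then
$pq\preceq rs$ by (B1). Otherwise $\tau(p,q)<\tau(r,s')$ for every
$s'\gg s$. By \eqref{mono} and comparability, $pq\preceq rs'$. Letting
$s'\to s$ gives $pq\preceq rs$. So $\preceq$ is the comparison of
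durations for $G$.

Uniqueness up to a constant factor follows from Lemma~\ref{unit}. The
sentence $\Vac$ says that, for every unit and frame, the usual
coordinate expression for the Ricci tensor of $G^f$ vanishes.
\end{proof}

\section{Why these hypotheses?}

Theorem~\ref{main} fails for $d=2$. In the Minkowski plane with null
coordinates $(u,v)$, every permutation of the values of $u$ induces an
automorphism of $\lambda$, so not even the topology is definable.

It also fails if $x\lr y$ is taken to mean only that $x$ and $y$ lie on
a common ray. In the Einstein static universe $\R\times S^{d-1}$, the
events $(t,n)$ and $(t+\pi,-n)$ lie on exactly the same rays. Exchanging
these two events and fixing all others preserves that relation, and it
is discontinuous.

Global hyperbolicity, on the other hand, can be weakened when the order
is available.

\begin{proof}[Proof of Theorem~\ref{strong}]
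By \eqref{ll}, the order defines $\ll$ and $\lambda$. The sets
$\{z:x\ll z\ll y\}$ form a definable base for the topology. Now call
$x<y$, and also the reversed pair, \emph{regular} if there are
$x^-<x<y<y^+$ with $x^-\lr y^+$. This is definable. Equality of two rays
at a common point is definable as in the definition of $\Cross$. These
remarks replace Lemma~\ref{regdef} and Proposition~\ref{topology}. The
only other place where the proofs of Theorems~\ref{main} and \ref{rigid}
use global hyperbolicity is Lemma~\ref{regular}(ii), so we check that.

First, if $s<t$, then $(t,s)$ is not in the closure of $\le$. Otherwise,
for all $s^-\ll s\ll s^+$, the set $J(s^-,s^+)$ would contain points
arbitrarily near $t$, contrary to strong causality. In particular,
$y'\not\le x'$ for $(x',y')$ near a regular pair $x<y$.

Second, the latter alternative of (F4) cannot occur at such a pair. If
the limit curve from $x$ had no point $s\gg x^-$, then by (F1) it would
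follow the ray through $x^-$ and $y^+$. It would then contain $y^+$, so
$(y^+,y)$ would be in the closure of $\le$, which we have just excluded.
Hence this curve has a point $s\gg x^-$. Dually, the limit curve ending
at $y$ has a point $t\ll y^+$. Since $(s,t)$ is in the closure of $\le$,
we get $x^-\ll y^+$, a contradiction.

Thus causal curves whose ends tend to $(x,y)$ converge to $\gamma$. In
particular, for $(x',y')$ near $(x,y)$, all causal curves from $x'$ to
$y'$ stay in one compact set. If $x'\le y'$, then by (F4) there is a
longest one, and it is a geodesic. These are all the facts used in the
proof of Lemma~\ref{regular}.

Finally, the map $\Phi$ of Section~\ref{sec-trans} now preserves the
time orientation, since it preserves $\le$ on the dense set of
$\bar a$-definable points.
\end{proof}

For Minkowski spacetime, Dedekind completeness can be replaced by a
first-order schema, and the result is a complete decidable theory
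\cite{Gold}. For curved spacetimes, no decidable set of axioms yields
all the first-order truths.

\begin{prop}
True second-order arithmetic reduces computably to the set of sentences
that hold in all the models $\la M,\lambda\ra$.
\end{prop}

\begin{proof}
Let $\phi$ be a smooth function on $\R$ that is analytic and positive on
each interval $(\frac1{2n+1},\frac1{2n})$, $n\geq1$, and zero elsewhere.
Let $M$ be the product of flat Lorentzian $\R^{d-2}$ with the complete
surface $dx^2+e^{2\phi(x)}dy^2$, taken as a spatial factor. It is
globally hyperbolic. It can be conformally flat on an open set only
where the surface has locally constant curvature. On each of our
intervals the curvature $-(e^\phi)''/e^\phi$ is analytic, is not
identically zero, and tends to zero at the ends. So it is nowhere
locally constant there.

By Theorem~\ref{main}, the support of the Weyl tensor (the Cotton tensor
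if $d=3$) is definable. Its boundary consists of the hyperplanes
$x=0,\frac12,\frac13,\dots$. A short transversal coordinate segment
starting on $x=0$ and entering $x>0$ meets the others at parameters
$t_n=\psi(1/n)$, for large $n$, where $\psi$ is smooth and $\psi'(0)>0$.
Uniformly for $m\ge n$, as $n\to\infty$,
\[
\frac{t_n-t_m}{t_n-t_{n+1}}=(1+o(1))\,\frac{(m-n)(n+1)}{m}.
\]
The finite cluster values of these ratios are exactly the natural
numbers. So some formula $\nu$ defines $\mathbb N$ in some $\R_f$, for
suitable parameters in this $M$.

A subset of $[0,\infty)$ equals $\mathbb N$ iff it contains $0$, is
closed under adding $1$, and has no two distinct elements at distance
less than $1$. This is a first-order condition. Hence a sentence about
$\la\R,+,\cdot,\mathbb N\ra$ is true iff, in every spacetime, its
translation holds for all parameters at which $\nu$ defines such a set.
That structure interprets second-order arithmetic.
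\end{proof}

\begin{thebibliography}{AMNS13}

\bibitem[AMNS13]{AMNS} H.~Andr\'eka, J.~X. Madar\'asz, I.~N\'emeti and
G.~Sz\'ekely, \emph{An axiom system for general relativity complete with
respect to Lorentzian manifolds}, arXiv:1310.1475.

\bibitem[BEG94]{BEG} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover,
\emph{Thomas's structure bundle for conformal, projective and related
structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem[\v CS09]{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic
geometries I}, American Mathematical Society, 2009.

\bibitem[Cas24]{Castle} B.~Castle, \emph{Zilber's restricted trichotomy
in characteristic zero}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[EPS72]{EPS} J.~Ehlers, F.~A.~E. Pirani and A.~Schild, \emph{The
geometry of free fall and light propagation}, in: General Relativity,
Papers in Honour of J.~L. Synge, Clarendon Press, 1972, 63--84.

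\bibitem[Gol87]{Gold} R.~Goldblatt, \emph{Orthogonality and spacetime
geometry}, Springer, 1987.

\bibitem[HKM76]{HKM} S.~W. Hawking, A.~R. King and P.~J. McCarthy,
\emph{A new topology for curved space-time which incorporates the
causal, differential, and conformal structures}, J. Math. Phys.
\textbf{17} (1976), 174--181.

\bibitem[KP67]{KP} E.~H. Kronheimer and R.~Penrose, \emph{On the
structure of causal spaces}, Proc. Cambridge Philos. Soc. \textbf{63}
(1967), 481--501.

\bibitem[KLU18]{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Inverse
problems for Lorentzian manifolds and non-linear hyperbolic equations},
Invent. Math. \textbf{212} (2018), 781--857.

\bibitem[MSS25a]{part1} J.~Madar\'asz, M.~Stannett and G.~Sz\'ekely,
\emph{Definable coordinate geometries over fields, part 1: theory},
arXiv:2507.10279.

\bibitem[MSS25b]{MSS} J.~Madar\'asz, M.~Stannett and G.~Sz\'ekely,
\emph{On Andr\'eka's Conjecture that special relativity is the only
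possible conceptual reduct of classical kinematics}, arXiv preprint,
July 2025.

\bibitem[Mal77]{Mal} D.~B. Malament, \emph{The class of continuous
timelike curves determines the topology of spacetime}, J. Math. Phys.
\textbf{18} (1977), 1399--1404.

\bibitem[MP06]{MP} K.~Martin and P.~Panangaden, \emph{A domain of
spacetime intervals in general relativity}, Comm. Math. Phys.
\textbf{267} (2006), 563--586.

\bibitem[Min08]{MinL} E.~Minguzzi, \emph{Limit curve theorems in
Lorentzian geometry}, J. Math. Phys. \textbf{49} (2008), 092501;
arXiv:0712.3942.

\bibitem[Min09]{MinH} E.~Minguzzi, \emph{In a distinguishing spacetime
the horismos relation generates the causal relation}, Class. Quantum
Grav. \textbf{26} (2009), 165005.

\bibitem[Min26]{MinC} E.~Minguzzi, \emph{Global hyperbolicity meets
order completeness}, arXiv:2608.03476.

\bibitem[Mun92]{Mundy} B.~Mundy, \emph{Space-time and isomorphism}, PSA
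1992, vol.~1, 515--527.

\bibitem[OS26]{OS} A.~Ohanyan and M.~S\'alamo Candal, \emph{Timelike
Ricci curvature lower bounds via optimal transport for Orlicz-type
Lorentzian costs}, arXiv:2604.22538, Appendix~A.

\bibitem[O'N83]{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with
applications to relativity}, Academic Press, 1983.

\bibitem[Pam07]{Pam} V.~Pambuccian, \emph{Alexandrov--Zeeman type
theorems expressed in terms of definability}, Aequationes Math.
\textbf{74} (2007), 249--261.

\bibitem[PS98]{PS} Y.~Peterzil and S.~Starchenko, \emph{A trichotomy
theorem for o-minimal structures}, Proc. London Math. Soc. \textbf{77}
(1998), 481--523.

\bibitem[Rob14]{Robb} A.~A. Robb, \emph{A theory of time and space},
Cambridge University Press, 1914.

\bibitem[Sta26]{Stan} M.~Stannett, \emph{Definability from factorised
symmetry in ultrapowers}, arXiv:2607.29366.

\end{thebibliography}

\end{document}
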